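\documentclass[12pt,a4paper]{amsart}
\usepackage[top=1.15in, bottom=1.15in, left=1.17in, right=1.17in]{geometry}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\va}{{\bf a}}
\newcommand{\vb}{{\bf b}}
\newcommand{\vc}{{\bf c}}
\newcommand{\vd}{{\bf d}}
\newcommand{\ve}{{\bf e}}
\newcommand{\vf}{{\bf f}}
\newcommand{\can}{\{{\bf d},\_\}}
\newcommand{\sst}{{\rm sst}}
\newcommand{\st}{{\rm st}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
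\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Fano quiver moduli for arbitrary Schur roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every Schur root of an acyclic quiver, we prove that the moduli space of semistable representations for the canonical stability is a Fano variety with terminal Gorenstein singularities, and we compute its Picard rank and index. Conversely, every quiver moduli space which is Fano is a product of such spaces.
\end{abstract}
\maketitle
\parindent0pt
\parskip1ex

\section{Introduction}

The construction of King \cite{King} attaches a projective moduli space of semistable representations to an acyclic quiver $Q$, a dimension vector $\vd$ and a stability. The antisymmetrized Euler form provides a canonical stability $\can$. By a theorem of Schofield \cite{Scho}, it admits stable representations exactly when $\vd$ is a Schur root, that is, whenever any stability does.

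Franzen, Reineke and Sabatini \cite{FRS} proved that the moduli space for the canonical stability is a smooth Fano variety of Picard rank $|Q_0|-1$ and index $\gcd(\can)$, provided that $\vd$ is coprime and amply stable for $\can$. In the recent work \cite{BR,BR2}, ample stability is still assumed, and so is the absence of strictly semistable representations (see \cite[Theorem 1]{BR}). This excludes all divisible dimension vectors, and classical examples like the Segre cubic.

Here we remove both assumptions. For \emph{every} Schur root, the moduli space for the canonical stability is a Fano variety with \emph{terminal Gorenstein} singularities, and its Picard rank and index are given by formulas which can be evaluated from the Euler form (see Theorem \ref{main}). The conclusion can fail if $\vd$ is not a Schur root. We also prove the converse: a quiver moduli space, for any dimension vector and any stability, is Fano if and only if it is a product of these varieties, and it is terminal and Gorenstein wherever it is $\mathbb{Q}$-Gorenstein (see Theorem \ref{converse}). Theorem \ref{smooth} determines the smooth ones. The remaining assertions of \cite{FRS}, rationality and algebraicity of the cohomology, are extended to the smooth case only: for general $\vd$, rationality amounts to the classical rationality problem for matrix invariants \cite{SchB}.

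Earlier results on the anticanonical class of quiver moduli can be found in \cite{Fei,Hal}. For toric quiver moduli, singular or not, the Gorenstein Fano property goes back to \cite{AH}; see \cite{AvS,RW} for their singularities. In general, the singularities were known to be rational \cite{Bou} and of klt type \cite{BGLM}. Our description of canonical forms on the quotient follows the method of Knop \cite{Knop}. The reduction behind the converse extends the tightening of toric quivers of \cite{AvS}. It uses perpendicular categories, which were applied to the birational geometry of quiver moduli by Fei \cite{Fei}; see \cite{Dom2} for other reductions.

Section \ref{s1} collects the facts on moduli spaces and general representations which we need. In Section \ref{s2}, we study invariant divisors in the space of representations. The key result is that, for the canonical stability, the quotient map contracts none of them. In Section \ref{s3}, we show that every divisor of discrepancy zero over the moduli space comes from an invariant divisor, and the main theorem follows. Arbitrary stabilities are treated in Section \ref{s4}. Section \ref{s5} contains examples: point configurations, Kronecker moduli, and two examples showing the role of the hypotheses.

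\section{Recollections on quiver moduli}\label{s1}

\subsection{Moduli spaces and stabilities}

We work over $\C$ and use the conventions of \cite{FRS}. Let $Q$ be a finite acyclic quiver, with Euler form
$$\langle\vd,\ve\rangle=\sum_{i\in Q_0}d_ie_i-\sum_{\alpha:i\to j}d_ie_j$$
on $\Z Q_0$, and put $\{\vd,\ve\}=\langle\vd,\ve\rangle-\langle\ve,\vd\rangle$. We fix a dimension vector $\vd\neq0$. After deleting vertices, we always assume that \emph{all $d_i$ are positive}. The group $G_\vd=\prod_i{\rm GL}_{d_i}$ acts on $R=R_\vd(Q)=\bigoplus_{\alpha:i\to j}\Hom(\C^{d_i},\C^{d_j})$ through $G=G_\vd/\C^*$.

Let $\Stab(\vd)$ be the group of all $\eta\in(\Z Q_0)^*$ with $\eta(\vd)=0$. A rational function $f$ on $R$ is a semi-invariant of weight $\eta$ if
$$f(gV)=\prod_i\det(g_i)^{-\eta({\bf i})}f(V),$$
and $\SI_\vd(\eta)$ denotes the space of polynomial ones. For $\Theta\in\Stab(\vd)$, a representation is $\Theta$-semistable (resp.~$\Theta$-stable) if $\Theta(\ve)\leq0$ (resp.~$\Theta(\ve)<0$) whenever $\ve$ is the dimension vector of a proper non-zero subrepresentation. A dimension vector on which $\Theta$ vanishes is called $\Theta$-(semi)stable if it admits such a representation.

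By \cite{King}, the semistable locus has a good quotient
$$\pi:R^\sst\to M=M_\vd^{\Theta-\sst}(Q)={\rm Proj}\bigoplus_{N\geq0}\SI_\vd(N\Theta).$$
The closed orbits in $R^\sst$ are those of polystable representations, and $\pi$ maps a representation to the direct sum of its stable Jordan--H\"older factors. If non-empty, $M$ is an irreducible normal projective variety, and it is Cohen--Macaulay \cite{Bou}. If $\vd$ is $\Theta$-stable, the stable locus $R^\st$ is a principal $G$-bundle over a smooth dense open subset $M^\st$ of dimension $1-\langle\vd,\vd\rangle$. The rational functions on $M$ are then the semi-invariants of weight zero. One calls $\vd$ \emph{amply stable} if $R\setminus R^\st$ has codimension at least two, and \emph{$\Theta$-coprime} if $\Theta(\ve)\neq0$ for all proper non-zero $\ve\leq\vd$.

A representation $V$ with $\End(V)=\C$ is a \emph{brick}, and $\vd$ is a \emph{Schur root} if the open set of bricks in $R$ is non-empty. Stable representations are bricks, and every Schur root $\vd$ is $\can$-stable \cite[Theorem 6.1]{Scho}.

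By a \emph{Fano variety} we mean a normal projective variety whose anticanonical divisor is $\mathbb{Q}$-Cartier and ample. If it is Gorenstein of positive dimension, its \emph{index} is the largest integer dividing the anticanonical class in the Picard group.

\subsection{General representations}

We write $\hom(\ve,\vf)$ and $\ext(\ve,\vf)$ for the dimensions of $\Hom$ and $\Ext=\Ext^1$ between a general pair of representations of dimension vectors $\ve$ and $\vf$. Their difference is $\langle\ve,\vf\rangle$.

Let $\ve_*=(\ve_1,\ldots,\ve_s)$ be a sequence of dimension vectors with sum $\vd$. Consider the variety $\widetilde Z(\ve_*)$ of all $V\in R$ together with a flag of subrepresentations $0=V^0\subset\ldots\subset V^s=V$ such that $V^k/V^{k-1}$ has dimension vector $\ve_k$. It is a vector bundle over a product of flag varieties, and
\begin{equation}\label{dimflag}
\dim\widetilde Z(\ve_*)=\dim R+\sum_{k<l}\langle\ve_k,\ve_l\rangle.
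\end{equation}
Its image $Z(\ve_*)\subset R$ is closed and irreducible. Up to base change, a general point of $\widetilde Z(\ve_*)$ is a general block triangular representation, so its subquotients form a general tuple. For $s=2$, the differential of $\widetilde Z(\ve,\vf)\to R$ at $V^1\subset V$ has cokernel $\Ext(V^1,V/V^1)$ (see \cite[Section 3]{Scho}). Thus, by generic smoothness,
\begin{equation}\label{codimZ}
\codim Z(\ve,\vf)=\ext(\ve,\vf).
\end{equation}
We write $\ve\hookrightarrow\vd$ if $Z(\ve,\vd-\ve)=R$. By \cite[Theorem 5.4]{Scho}, this holds if and only if $\langle\ve',\vd-\ve\rangle\geq0$ for all $\ve'\hookrightarrow\ve$, so it can be decided recursively. Note that $\vd$ is $\Theta$-semistable if and only if $\Theta(\ve)\leq0$ for all $\ve\hookrightarrow\vd$.

Similarly, let $Z^\oplus(\ve_*)$ be the closure of the image of the direct sum map $G_\vd\times\prod_kR_{\ve_k}(Q)\to R$. The differential at $(1,(U_k)_k)$ has cokernel $\bigoplus_{k\neq l}\Ext(U_k,U_l)$, so
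\begin{equation}\label{codimsum}
\codim Z^\oplus(\ve_*)=\sum_{k\neq l}\ext(\ve_k,\ve_l).
\end{equation}

If $U$ is a proper non-zero subrepresentation of a brick $V$, then $\Hom(V/U,U)=0$, and $U$ is not a direct summand. This shows:

\begin{lemma}\label{brick}
If $\ve,\vf\neq0$ and the general point of $Z(\ve,\vf)$ is a brick, then $\hom(\vf,\ve)=0$ and $\ext(\vf,\ve)\geq1$.
\end{lemma}

\begin{lemma}\label{kac}
If $\vd$ is a Schur root, the indecomposable representations which are not bricks form a subset of codimension at least two in $R$.
\end{lemma}

\begin{proof}
Let $I_r\subset R$ be the set of indecomposables with $r$-dimensional endomorphism ring. By Kac \cite[1.15]{Kac}, the number of isomorphism classes of absolutely indecomposable representations over $\mathbb{F}_q$, which equals
$$\sum_r|I_r(\mathbb{F}_q)|\,(q-1)q^{r-1}/|G_\vd(\mathbb{F}_q)|,$$
is a monic polynomial in $q$ of degree $1-\langle\vd,\vd\rangle=1+\dim R-\dim G_\vd$. The open set $I_1$ already accounts for the leading term. The Lang--Weil estimates thus give $\dim I_r+r\leq\dim R$ for $r\geq2$.
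\end{proof}

\section{Divisors and line bundles}\label{s2}

In this section and the next, $\vd$ is $\Theta$-stable, and in particular a Schur root. By a \emph{divisor in $R$} we always mean a $G$-invariant prime divisor $D$. Its irreducible equation is a semi-invariant, whose weight we denote by $\eta_D$. Conversely, as $G$ is connected, all zeros and poles of a semi-invariant are along such divisors.

We call $D$ \emph{semistable} if it meets $R^\sst$, and \emph{unstable} otherwise. In the first case, $\pi(D):=\pi(D\cap R^\sst)$ is a proper closed irreducible subset of $M$, and we call $D$ \emph{contracted} if it has codimension at least two. Every prime divisor of $M$ is of the form $\pi(D)$, because it is generically Cartier and $\pi$ is surjective.

\subsection{Unstable divisors}

We define the set of \emph{critical} dimension vectors by
$$\Crit(\vd)=\{\vb\ :\ \vb\hookrightarrow\vd\mbox{ and }\langle\vd-\vb,\vb\rangle=-1\}.$$

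\begin{lemma}\label{critical}
The map $\vb\mapsto D_\vb=Z(\vd-\vb,\vb)$ is a bijection from $\Crit(\vd)$ to the set of divisors in $R$ containing no brick. The weight $\eta_\vb$ of $D_\vb$ is determined by the identity
\begin{equation}\label{weight}
-\sum_{i\in Q_0}\eta_\vb({\bf i})\sum_{r=1}^{d_i}x_{i,r}=\sum_{(I_i)_i}\frac{\prod_{\alpha:i\to j}\prod_{r\in I_i,\,s\notin I_j}(x_{j,s}-x_{i,r})}{\prod_{i\in Q_0}\prod_{r\in I_i,\,s\notin I_i}(x_{i,s}-x_{i,r})}
\end{equation}
in variables $x_{i,r}$, the sum running over all tuples of subsets $I_i\subset\{1,\ldots,d_i\}$ with $|I_i|=d_i-b_i$.
\end{lemma}

\begin{proof}
Let $\vb$ be critical and $\va=\vd-\vb$. Then $\ext(\vb,\va)=0$. Lemma \ref{brick}, applied to $Z(\vb,\va)=R$, gives $\hom(\va,\vb)=0$, and thus $\ext(\va,\vb)=1$. By \eqref{codimZ} and \eqref{codimsum}, $D_\vb=Z^\oplus(\va,\vb)$ is a divisor, and it contains no brick.

Conversely, let $D$ be a divisor containing no brick, and let $\vc_1,\ldots,\vc_s$ be the dimension vectors of the indecomposable summands of its general point. By Lemma \ref{kac}, we have $s\geq2$. Hence $D=Z^\oplus(\vc_*)$ and $\sum_{k\neq l}\ext(\vc_k,\vc_l)=1$. If $s\geq3$, some $\vc_k$ has vanishing $\ext$ with all other terms in both directions. Then $Z^\oplus(\vc_k,\vd-\vc_k)=R$, which is impossible for a Schur root. So there are exactly two summands, and their dimension vectors can be labelled $\va,\vb$ in a unique way such that $\ext(\va,\vb)=1$ and $\ext(\vb,\va)=0$. Now $\vb\hookrightarrow\vd$, and $\hom(\va,\vb)=0$ by Lemma \ref{brick}. Thus $\vb$ is the unique critical vector with $D=D_\vb$.

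The map $\widetilde Z(\va,\vb)\to D_\vb$ is generically finite by \eqref{dimflag}. Hence, for general $V\in D_\vb$, every $A\subset V$ in the fibre is a general point of $\widetilde Z(\va,\vb)$. In particular $V\simeq A\oplus V/A$ with indecomposable summands, and $\Hom(A,V/A)=0$. Since $\va\neq\vb$, any $A'$ in the same fibre is isomorphic to $A$ by the Krull--Schmidt theorem, and is therefore equal to $A$. So the map is birational.

Now $\widetilde Z(\va,\vb)\subset R\times\prod_i{\rm Gr}_{a_i}(\C^{d_i})$ is the zero locus of a regular section of the bundle with fibres $\bigoplus_{\alpha:i\to j}\Hom(A_i,\C^{d_j}/A_j)$. By the localization formula for the diagonal torus of $G_\vd$, the right hand side of \eqref{weight} is the push-forward to $R$ of its equivariant class. The left hand side is the equivariant class of $D_\vb$.
\end{proof}

Since $\vd$ is $\Theta$-stable, $\Theta(\vd-\vb)>0$ for all critical $\vb$, so $D_\vb$ is unstable. On the other hand, suppose that a divisor containing a brick is of the form $Z(\ve,\vf)$. Then $\ext(\ve,\vf)=1$ by \eqref{codimZ}, and Lemma \ref{brick} yields
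\begin{equation}\label{keyineq}
\{\vd,\ve\}=\langle\vf,\ve\rangle-\langle\ve,\vf\rangle=1-\ext(\vf,\ve)-\hom(\ve,\vf)\leq0,
\end{equation}
with equality only if $\langle\ve,\vf\rangle=\langle\vf,\ve\rangle=-1$. As every unstable divisor is of the form $Z(\ve,\vf)$ with $\Theta(\ve)>0$, we obtain:

\begin{proposition}\label{unstable}
The general point of a semistable divisor is a brick. For $\Theta=\can$, the unstable divisors are exactly the $D_\vb$ for $\vb\in\Crit(\vd)$.
\end{proposition}

\subsection{Strictly semistable divisors}

\begin{proposition}\label{nocontr}
Let $\Theta=\can$.
\begin{enumerate}
\item No divisor in $R$ is contracted.
\item Suppose that a semistable divisor $D$ contains no stable point and is the only divisor with image $\pi(D)$. Then $\vd=2\ve$ for a $\Theta$-stable $\ve$ with $\langle\ve,\ve\rangle=-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
A divisor meeting $R^\st$ is clearly not contracted, so let $D$ be a semistable divisor without stable points. Considering Jordan--H\"older filtrations, we find a sequence $\vd_*=(\vd_1,\ldots,\vd_s)$ of $\Theta$-stable dimension vectors with $s\geq2$ and $D\subset Z(\vd_*)$. Let $\ve_*$ be any sequence with at least two terms which arises from $\vd_*$ by merging consecutive terms. Then $Z(\ve_*)$ is irreducible, contains $D$, and contains no stable point. Therefore $Z(\ve_*)=D$.

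For a sequence $(\ve,\vf)$ of this kind, equality holds in \eqref{keyineq}, so
\begin{equation}\label{cuts}
\langle\ve,\vf\rangle=\langle\vf,\ve\rangle=-1.
\end{equation}
By \eqref{dimflag}, the map $\widetilde Z(\ve,\vf)\to D$ is generically finite. A flag being determined by its members, all the maps $\widetilde Z(\ve_*)\to D$ are generically finite. For a sequence $(\va,\vb,\vc)$ with three terms, this means that
$$\langle\va,\vb\rangle+\langle\va,\vc\rangle+\langle\vb,\vc\rangle=-1.$$
Together with $\langle\va,\vb+\vc\rangle=\langle\va+\vb,\vc\rangle=-1$, it gives $\langle\va,\vc\rangle=-1$. Hence
$$\langle\vd_1+\ldots+\vd_k,\vd_l+\ldots+\vd_s\rangle=-1\quad\mbox{for all }1\leq k<l\leq s.$$
Taking differences in $k$ and in $l$, we find $\langle\vd_1,\vd_s\rangle=-1$, and $\langle\vd_k,\vd_l\rangle=0$ for all other pairs $k<l$.

For $k<l$, put $n_{kl}=-\langle\vd_l,\vd_k\rangle$. This number is non-negative: for $\vd_k=\vd_l$ we have just seen this, and otherwise there are no non-zero maps between stable representations of these dimension vectors. By \eqref{cuts}, we have $\sum_{k\leq j<l}n_{kl}=1$ for each $j=1,\ldots,s-1$. Summing over $j$ gives
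$$\sum_{k<l}n_{kl}\leq\sum_{k<l}(l-k)n_{kl}=s-1.$$
The direct sum map $\prod_kM_{\vd_k}^{\Theta-\st}(Q)\to M$ has finite fibres, and its image lies in $\pi(Z(\vd_*))=\pi(D)$. Thus
$$\dim\pi(D)\geq\sum_k(1-\langle\vd_k,\vd_k\rangle)=s-\langle\vd,\vd\rangle-1-\sum_{k<l}n_{kl}\geq\dim M-1.$$
This proves (1).

Since $\pi(D)\neq M$, all these inequalities are equalities. So the direct sums are dense in $\pi(D)$, and for $k\neq l$ we have
\begin{equation}\label{cycle}
\langle\vd_l,\vd_k\rangle=\begin{cases}-1&\mbox{if }l\equiv k+1\bmod s,\\ 0&\mbox{otherwise.}\end{cases}
\end{equation}
At a general point of $\widetilde Z(\vd_*)$, the $V^k/V^{k-1}$ are stable, and by \eqref{cycle} none of the extensions $V^{k+1}/V^{k-1}$ splits. Such a $V$ has a unique Jordan--H\"older filtration. The rotated sequence $\vd'_*=(\vd_2,\ldots,\vd_s,\vd_1)$ also satisfies \eqref{cycle}, so the same applies to it. In particular, $\widetilde Z(\vd'_*)\to R$ is generically injective, and $Z(\vd'_*)$ is a divisor by \eqref{dimflag}. It contains the above direct sums, so its image is $\pi(D)$.

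Under the assumption of (2), we get $Z(\vd'_*)=D$, and uniqueness of the filtration implies $\vd'_*=\vd_*$. Then all $\vd_k$ are equal, so $\langle\vd_1,\vd_2\rangle=\langle\vd_2,\vd_1\rangle=-1$. By \eqref{cycle}, this forces $s=2$.
\end{proof}

\subsection{The Picard group}

The following is a form of Kempf's descent lemma (see \cite{DN}).

\begin{lemma}\label{descent}
Let $x\in M$ be given by $V=\bigoplus_kS_k^{m_k}$ with pairwise non-isomorphic stable $S_k$, and let $\eta\in\Stab(\vd)$. There is an open neighbourhood $U$ of $x$ with an invertible semi-invariant of weight $\eta$ on $\pi^{-1}(U)$ if and only if $\eta$ vanishes on the dimension vectors of all $S_k$.
\end{lemma}

\begin{proof}
The condition says that the character given by $\eta$ is trivial on the stabilizer $\prod_k{\rm GL}_{m_k}$ of $V$, so it is necessary. If it holds, there is an invertible semi-invariant of weight $\eta$ on the closed orbit of $V$. By reductivity, it extends to a semi-invariant on the preimage of an affine neighbourhood of $x$. The image of its zero locus is closed there and does not contain $x$.
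\end{proof}

Let $\Lambda\subset\Z Q_0$ be the subgroup generated by the dimension vectors of all stable summands of points of $M$. Equivalently, $\Lambda$ is generated by $\vd$ and all $\ve\leq\vd$ with $\Theta(\ve)=0$ such that $\ve$ and $\vd-\ve$ are $\Theta$-semistable. For $\eta$ in the annihilator $\Lambda^\perp\subset\Stab(\vd)$, the semi-invariants of weight $\eta$ form a line bundle $\mathcal{L}(\eta)$ on $M$ by Lemma \ref{descent}. The bundle $\mathcal{L}(\Theta)$ is ample by the construction of $M$.

Every line bundle on $M$ is of this form. Indeed, its pullback to $R^\sst$ is trivial, and a linearization of the trivial bundle for the connected group $G$ is given by a character. This character lies in $\Lambda^\perp$ by Lemma \ref{descent}.

The bundle $\mathcal{L}(\eta)$ is trivial if and only if there is an invertible semi-invariant of weight $\eta$ on $R^\sst$. Up to a scalar, such a function is a Laurent monomial in the equations of the unstable divisors. If $\eta=0$, it is constant because $M$ is projective. In summary:

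\begin{proposition}\label{pic}
The weights $\eta_D$ of the unstable divisors are linearly independent elements of $\Lambda^\perp$, and $\eta\mapsto\mathcal{L}(\eta)$ induces an isomorphism
$$\Lambda^\perp\Big/\bigoplus_{D\ {\rm unstable}}\Z\eta_D\simeq\Pic(M).$$
\end{proposition}

\section{Fano quiver moduli}\label{s3}

\subsection{The canonical class}

Let $n=\dim M=\dim R-\dim G$. Contracting a translation invariant volume form on $R$ with the vector fields given by a basis of the Lie algebra of $G$, we obtain a regular $n$-form $\nu$ on $R$. The volume form transforms by the character $\prod_{\alpha:i\to j}\det(g_j)^{d_i}\det(g_i)^{-d_j}$, and the adjoint representation of $G$ has trivial determinant. Hence $\nu$ is semi-invariant of weight $\can$.

Let $\sigma:T\to R$ be a morphism from a smooth $n$-dimensional variety, and define $\Phi_\sigma:G\times T\to R$ by $\Phi_\sigma(g,t)=g\sigma(t)$. By the definition of $\nu$,
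\begin{equation}\label{etale}
(\sigma^*\nu)(t)\neq0\quad\Longleftrightarrow\quad\Phi_\sigma\mbox{ is \'etale along }G\times\{t\}.
\end{equation}
On the principal bundle $R^\st$, the form $\nu$ generates $\pi^*\Omega^n_{M^\st}\subset\Omega^n_{R^\st}$. For a rational $n$-form $\omega$ on $M$, we can thus write
$$\pi^*\omega=F_\omega\cdot\nu.$$
The map $\omega\mapsto F_\omega$ is an isomorphism of one-dimensional $\C(M)$-vector spaces onto the rational semi-invariants of weight $-\can$.

\begin{lemma}\label{orders}
Let $D$ be a semistable divisor such that $P=\pi(D)$ is a divisor. Then $\ord_D(\pi^*h)=\ord_P(h)$ and $\ord_D(F_\omega)=\ord_P(\omega)$ for all non-zero rational functions $h$ and rational $n$-forms $\omega$ on $M$.
\end{lemma}

\begin{proof}
A general point $V\in D$ is a brick by Proposition \ref{unstable}, so its stabilizer in $G$ is trivial. Take an affine subspace of $R$ through $V$ which is complementary to the tangent space of the orbit, and let $T$ be a small Zariski neighbourhood of $V$ in it. We can assume that $T$ consists of semistable bricks, that $\Phi:G\times T\to R$ is \'etale, and that $D_T=D\cap T$ is smooth and irreducible. Then $\ord_D(F)=\ord_{D_T}(F|_T)$ for every semi-invariant $F\neq0$, and $\nu|_T$ has no zeros. The map $\pi|_T:T\to M$ is dominant, and $D_T$ dominates $P$. It thus suffices to show that $\pi|_T$ is \'etale at a general point $t\in D_T$.

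In suitable analytic coordinates at $t$, this map is $(z_1,\ldots,z_n)\mapsto(z_1^r,z_2,\ldots,z_n)$. Suppose that $r>1$. Then there are sequences $t_k\neq t'_k$ in $T$, both converging to $t$, with $\pi(t_k)=\pi(t'_k)\in M^\st$. So $t'_k=g_kt_k$ for some $g_k\in G_\vd$, which we rescale to have norm one in $\bigoplus_i\End(\C^{d_i})$. A subsequence of the $g_k$ converges to a non-zero endomorphism of the brick $t$, that is, to a scalar. It therefore converges to $1$ in $G$. Now $\Phi(g_k,t_k)=\Phi(1,t'_k)$ contradicts the injectivity of $\Phi$ near $(1,t)$.
\end{proof}

\subsection{Discrepancies}

We need semistable reduction without ramified base change. The argument is that of Langton \cite{Lan}; see also \cite{BDFHMT} for quivers.

\begin{lemma}\label{lift}
Let $\rho:Y\to M$ be a birational morphism from a smooth variety, and let $\Gamma\subset Y$ be a prime divisor. Then there are an irreducible variety $T$, an \'etale map $\tau:T\to Y$ whose image meets $\Gamma$, and a morphism $\sigma:T\to R^\sst$ with $\pi\sigma=\rho\tau$.
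\end{lemma}

\begin{proof}
Let $\mathcal{O}$ be the strict henselization of $\mathcal{O}_{Y,\Gamma}$, with field of fractions $K\supset\C(M)$. It is a henselian discrete valuation ring with algebraically closed residue field of characteristic zero, so ${\rm Br}(K)=0$. Since also $H^1(K,G_\vd)$ is trivial, every $G$-torsor over $K$ is trivial. The generic point of $M$ thus lifts to some $V\in R^\st(K)$.

Choose $f\in\SI_\vd(N\Theta)$ with $N>0$ and $f(V)\neq0$. Because $Q$ is acyclic, rescaling at the vertices shows that the orbit $G_\vd(K)\cdot V$ meets $R(\mathcal{O})$. We choose $V$ in this intersection so that the valuation of $f(V)$, a non-negative integer, is minimal.

Suppose that the reduction of $V$ has a subrepresentation of dimension vector $\ve$ with $\Theta(\ve)>0$. Its preimages in the $\mathcal{O}^{d_i}$ are lattices $g_i\mathcal{O}^{d_i}$, where $\det g_i$ has valuation $d_i-e_i$. They are compatible with the arrows, so $g^{-1}V\in R(\mathcal{O})$. But the valuation of $f(g^{-1}V)/f(V)$ is $N\Theta(\vd-\ve)<0$, a contradiction. Hence $V\in R^\sst(\mathcal{O})$. This point is defined over an \'etale neighbourhood $T$ of the generic point of $\Gamma$.
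\end{proof}

\begin{proposition}\label{terminal}
Assume that no divisor in $R$ is contracted. For $x\in M$, the following are equivalent:
\begin{enumerate}
\item $K_M$ is $\mathbb{Q}$-Cartier at $x$;
\item $\can$ vanishes on the dimension vectors of the stable summands of $x$;
\item $M$ is Gorenstein and terminal in a neighbourhood of $x$.
\end{enumerate}
If they hold for all $x$, then $\omega_M^{-1}\simeq\mathcal{L}(\can)$.
\end{proposition}

\begin{proof}
Assume (1), say $r\,{\rm div}(\omega)={\rm div}(h)$ on a neighbourhood $U$ of $x$, with $r>0$. By Lemma \ref{orders} and the absence of contracted divisors, $F_\omega^r/\pi^*h$ has neither zeros nor poles on $\pi^{-1}(U)$. Its weight is $-r\can$, so (2) follows from Lemma \ref{descent}.

Assume (2). By Lemma \ref{descent}, there are a neighbourhood $U$ of $x$ and a form $\omega$ such that $F_\omega$ is invertible on $\pi^{-1}(U)$. By Lemma \ref{orders}, ${\rm div}(\omega)=0$ on $U$. As $M$ is Cohen--Macaulay, $U$ is Gorenstein. We also see that the map $\omega\mapsto F_\omega$ sends a generator of $\omega_U$ to a generator of the sheaf of semi-invariants of weight $-\can$, which proves the last assertion.

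Let $\rho:Y\to U$ be a resolution and $\Gamma\subset Y$ a prime divisor. Choose $T$, $\tau$, $\sigma$ as in Lemma \ref{lift}, and a component $\Gamma'$ of $\tau^{-1}(\Gamma)$. We have
$$\tau^*\rho^*\omega=(F_\omega\circ\sigma)\cdot\sigma^*\nu,$$
and $F_\omega\circ\sigma$ is invertible. So the discrepancy of $\Gamma$ equals $\ord_{\Gamma'}(\sigma^*\nu)\geq0$. Suppose that it is zero. By \eqref{etale}, $\Phi_\sigma$ is \'etale at the general point of $G\times\Gamma'$. The closure $D$ of $\Phi_\sigma(G\times\Gamma')$ is then a semistable divisor in $R$, and $\pi(D)$ is the closure of $\rho(\Gamma)$. Since $D$ is not contracted, $\Gamma$ is not exceptional. This proves (3), which trivially implies (1).
\end{proof}

Combining this with the results of Section \ref{s2}, we arrive at the main result. Recall that $\eta_\vb$ is given by \eqref{weight}, and that $\Lambda$ is generated by $\vd$ and by all $\ve$ such that $\ve$ and $\vd-\ve$ are semistable, here for $\Theta=\can$.

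\begin{theorem}\label{main}
Let $Q$ be an acyclic quiver and $\vd$ any Schur root with support $Q_0$. Then $M=M_\vd^{\can-\sst}(Q)$ is a Fano variety of dimension $1-\langle\vd,\vd\rangle$ with terminal Gorenstein singularities and anticanonical bundle $\mathcal{L}(\can)$. Its Picard group is free of rank
$$|Q_0|-{\rm rk}\,\Lambda-|\Crit(\vd)|.$$
If $M$ is not a point, its index is
$$\gcd\big(\{\vd,\ve\}\ :\ \ve\in\Z Q_0,\ \eta_\vb(\ve)=0\mbox{ for all }\vb\in\Crit(\vd)\big).$$
\end{theorem}

\begin{proof}
The first statement follows from Propositions \ref{nocontr} and \ref{terminal}, condition (2) of the latter being automatic for $\Theta=\can$. The Picard group of a Fano variety with log terminal singularities is torsion free \cite[Proposition 2.1.2]{IP}, and its rank is given by Propositions \ref{unstable} and \ref{pic}.

Let $L=\bigoplus_\vb\Z\eta_\vb$. By torsion freeness, $L$ is saturated in $\Lambda^\perp$, which is saturated in $(\Z Q_0)^*$. Hence $\Pic(M)=\Lambda^\perp/L$ is a saturated subgroup of $(\Z Q_0)^*/L=(\bigcap_\vb\ker\eta_\vb)^*$. The index is therefore the divisibility of the restriction of $\can$ to $\bigcap_\vb\ker\eta_\vb$.
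\end{proof}

If $\vd$ is $\can$-coprime, then $\Lambda=\Z\vd$, and by Proposition \ref{unstable} ample stability is \emph{equivalent} to $\Crit(\vd)=\emptyset$. In this case the formulas specialize to those of \cite{FRS}.

Small desingularizations of quiver moduli were constructed in \cite{RSmall} under a symmetry assumption on the Euler form. For the canonical stability, no such assumption is needed:

\begin{corollary}
If $\vd$ is an indivisible Schur root, a small generic deformation $\Theta'$ of $\can$ yields a small resolution $M_\vd^{\Theta'-\st}(Q)\to M_\vd^{\can-\sst}(Q)$.
\end{corollary}

\begin{proof}
Let $\Theta'=N\can+\eta$, where $\vd$ is $\eta$-coprime and $N\gg0$. Then $\vd$ is $\Theta'$-coprime, and the $\Theta'$-stable locus lies between the stable and the semistable locus for $\can$. This gives a resolution. It has no exceptional divisor by Proposition \ref{nocontr}.
\end{proof}

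\section{Arbitrary stabilities}\label{s4}

\subsection{Reduction to tight quivers}

Borrowing a term from \cite{AvS}, we call $(Q,\vd,\Theta)$ \emph{tight} if $\vd$ is $\Theta$-stable, all divisors in $R$ are semistable, and $D\mapsto\pi(D)$ is a bijection onto the set of prime divisors of $M$.

We recall two results. For a representation $E$ of dimension vector $\ve$ with $\langle\ve,\vd\rangle=0$, let $c^E(V)$ be the determinant of the standard map $\bigoplus_i\Hom(E_i,V_i)\to\bigoplus_{\alpha:i\to j}\Hom(E_i,V_j)$. It is non-zero if and only if $V$ belongs to the category $E^\perp$ defined by $\Hom(E,V)=\Ext(E,V)=0$.
\begin{itemize}
\item The functions $c^E\in\SI_\vd(\langle\ve,\_\rangle)$ span the ring of semi-invariants \cite[Theorem 1]{DW1}. If $\SI_\vd(\langle\ve,\_\rangle)$ is one-dimensional, then so is $\SI_\ve(-N\langle\_,\vd\rangle)$ for all $N\geq0$. This is the generalized Fulton conjecture, proved in \cite[Section 2 and Appendix]{DW2} following Belkale.
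\item If $E$ is a brick with $\Ext(E,E)=0$, then $E^\perp$ is an exact abelian subcategory, closed under extensions, and equivalent to the category of representations of an acyclic quiver with $|Q_0|-1$ vertices (\cite{GL}, \cite[Theorem 2.3]{SchS}).
\end{itemize}

\begin{proposition}\label{tight}
If $\vd$ is $\Theta$-stable, then $M_\vd^{\Theta-\sst}(Q)\simeq M_{\vd'}^{\Theta'-\sst}(Q')$ for a tight triple $(Q',\vd',\Theta')$. If $\Theta=\can$, we can take $\Theta'=\{\vd',\_\}$.
\end{proposition}

\begin{proof}
We use induction on $|Q_0|$. If the triple is not tight, there is a divisor $D$ in $R$ such that every prime divisor of $M$ is the image of a divisor other than $D$. We claim:
\begin{center}
$(*)$\quad for $N\geq0$, every semi-invariant $h$ of weight $N\Theta$\\ which is regular on $R\setminus D$ is a polynomial.
\end{center}
Indeed, $h$ is a rational section of $\mathcal{L}(N\Theta)$. It has no poles by Lemma \ref{orders}, so it is a global section. For $N=0$ it is constant. For $N>0$, the description of $M$ as a ${\rm Proj}$ shows that some power of $h$ is a polynomial, and so is $h$.

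Let $f$ be the equation of $D$. By $(*)$ for $N=0$, it spans $\SI_\vd(\eta_D)$. So we can assume $f=c^E$ for some $E$, of dimension vector $\ve$ say. Every subrepresentation $E'\subset E$ satisfies $\Ext(E',V)=0$ for $V\in R\setminus D$, so its dimension vector satisfies $\langle\ve',\vd\rangle\geq0$. If equality held for some $E'\neq0,E$, then $f$ would be a scalar multiple of $c^{E'}c^{E/E'}$. Both factors have non-zero weight since the Euler form is non-degenerate, contradicting the irreducibility of $f$. Thus $E$ is stable for $-\langle\_,\vd\rangle$. Its moduli space is a point by the generalized Fulton conjecture, so $\langle\ve,\ve\rangle=1$. Hence $E$ is a brick with $\Ext(E,E)=0$.

Let $\iota$ be an equivalence from the representations of a quiver $Q'$ with $|Q_0|-1$ vertices to $E^\perp$. It induces a map $\iota:\Z Q'_0\to\Z Q_0$ which preserves Euler forms and is therefore injective. So $\vd=\iota(\vd')$ for a unique $\vd'$. We put $\Theta'=\Theta\circ\iota$, which is the canonical stability if $\Theta$ is. A $\Theta$-stable representation in $R\setminus D$ corresponds to a $\Theta'$-stable one, so $\vd'$ is $\Theta'$-stable.

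Being exact, the functor $\iota$ is given by a homomorphism $G_{\vd'}\to G_\vd$ and an equivariant morphism $R_{\vd'}(Q')\to R$. The induced map
$$G_\vd\times^{G_{\vd'}}R_{\vd'}(Q')\to R\setminus D$$
is a bijective morphism of smooth irreducible varieties, thus an isomorphism (see also \cite[Theorem 3.2]{SchS}). So $\SI_{\vd'}(N\Theta')$ is the space of regular semi-invariants of weight $N\Theta$ on $R\setminus D$, which equals $\SI_\vd(N\Theta)$ by $(*)$. The two moduli spaces are therefore isomorphic, and induction applies to the support of $\vd'$.
\end{proof}

For a tight triple, Lemma \ref{orders} identifies the Weil divisors on $M$ with the divisors of rational semi-invariants, the principal ones corresponding to weight zero. All weights in $\Stab(\vd)$ occur, by Lemma \ref{descent} at a stable point. Thus the class group of $M$ is $\Stab(\vd)$.

If moreover $\Theta=\can$, then $\Crit(\vd)=\emptyset$, so the index is $\gcd(\can)$. By Proposition \ref{nocontr}(2), either $\vd$ is amply stable, or $\vd=2\ve$ for a $\Theta$-stable $\ve$ with $\langle\ve,\ve\rangle=-1$. In the second case, which we call \emph{exceptional}, $M$ has dimension five.

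\subsection{The converse of the main theorem}

\begin{theorem}\label{converse}
Let $X=M_\vd^{\Theta-\sst}(Q)$ be non-empty, for an acyclic quiver $Q$, any dimension vector $\vd$ and any $\Theta\in\Stab(\vd)$.
\begin{enumerate}
\item $X$ is Gorenstein and terminal at every point where $K_X$ is $\mathbb{Q}$-Cartier.
\item $X$ is a Fano variety if and only if it is isomorphic to a product of varieties as in Theorem \ref{main}. The factors can be chosen to come from tight triples.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\vd_1,\ldots,\vd_r$ be the distinct dimension vectors of the Jordan--H\"older factors of a general semistable representation, with multiplicities $m_k$. By the theory of $\Theta$-stable decompositions \cite[Section 3]{DW2}, we have
$$X\simeq\prod_k{\rm Sym}^{m_k}M_{\vd_k}^{\Theta-\sst}(Q),$$
and $m_k=1$ whenever $\langle\vd_k,\vd_k\rangle<0$. For the other $k$, the space $M_{\vd_k}^{\Theta-\sst}(Q)$ is a point or a normal unirational curve. Its symmetric power is then a projective space, and hence a moduli space for a generalized Kronecker quiver and a stable dimension vector. By Proposition \ref{tight}, $X$ is a product of moduli spaces of tight triples.

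Restricting to slices through smooth points of the other factors shows that the hypotheses in (1) and (2) pass to the factors. Conversely, being Gorenstein, terminal or Fano is preserved under products. So we can assume that $(Q,\vd,\Theta)$ is tight. Then (1) is contained in Proposition \ref{terminal}.

For (2), fix a non-zero rational $n$-form $\omega$ on $X$ and put $K_X={\rm div}(\omega)$. By Lemma \ref{orders} and tightness, $h\mapsto\pi^*h\cdot F_\omega^{-N}$ defines an isomorphism of graded rings
$$\bigoplus_{N\geq0}H^0(X,-NK_X)\simeq\bigoplus_{N\geq0}\SI_\vd(N\can).$$
If $X$ is Fano, this gives $X\simeq M_\vd^{\can-\sst}(Q)$, and we apply Proposition \ref{tight} once more. The other implication follows from Theorem \ref{main}.
\end{proof}

Statement (1) also holds for quivers with oriented cycles, because their moduli spaces are open subsets of moduli spaces for bipartite quivers \cite{Dom1}.

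\subsection{Smoothness}

\begin{theorem}\label{smooth}
Let $(Q,\vd,\can)$ be tight, with moduli space $M$.
\begin{enumerate}
\item If $\vd$ is amply stable, the singular locus of $M$ is $M\setminus M^\st$.
\item In the exceptional case $\vd=2\ve$, the fivefold $M$ is smooth if and only if $\Lambda=\Z\ve$.
\end{enumerate}
Consequently, every smooth Fano quiver moduli space is a product of exceptional fivefolds and of amply stable moduli spaces for the canonical stability without strictly semistable points. It is rational, and its cohomology with rational coefficients is algebraic.
\end{theorem}

\begin{proof}
Let $x\in M$ be given by $V=\bigoplus_{k=1}^sS_k^{m_k}$, and put $W=\Ext(V,V)$ and $H=(\prod_k{\rm GL}_{m_k})/\C^*$. By Luna's slice theorem \cite{Luna}, the map $\pi$ is isomorphic to $G\times^HW\to W/\!/H$, \'etale locally at $x$ and at the origin.

(1) Let $W^\circ\subset W$ be the set of points with closed orbit and trivial stabilizer. Its complement is a cone, and it has codimension at least two by ample stability. Hence the complement of $W^\circ/H$ in $W/\!/H$ contains no principal divisor. If $x$ is a smooth point, the cone $W/\!/H$ is an affine space, so this complement has codimension at least two as well. Then $W^\circ$ and $W^\circ/H$ are $2$-connected, and the homotopy sequence of the principal bundle $W^\circ\to W^\circ/H$ gives $\pi_1(H)=0$. Since $\pi_1(H)=\Z^s/\Z(m_1,\ldots,m_s)$, the representation $V$ is stable.

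(2) If $M$ is smooth, its Picard group has the same rank as its class group $\Stab(\vd)$, so $\Lambda$ has rank one. It contains $\ve$, which is indivisible, so $\Lambda=\Z\ve$. Conversely, if $\Lambda=\Z\ve$, the non-stable points are sums $S\oplus S'$ of stable representations of dimension vector $\ve$. For $S\not\simeq S'$, we find $W/\!/H=\C^4\times(\C^2/\!/\C^*)$ with weights $\pm1$. For $S\simeq S'$, we find pairs of $2\times2$-matrices modulo conjugation. Both quotients are isomorphic to $\C^5$.

The product decomposition now follows from Theorem \ref{converse}. If $\vd=k\ve$, then $\vc\hookrightarrow\ve$ implies $k\vc\hookrightarrow\vd$ by \eqref{codimZ}, so $\ve$ is semistable. Hence $\vd$ is indivisible if there are no strictly semistable points. So $\gcd(\vd)\leq2$ for each factor, which gives rationality by \cite[Theorem 6.4]{SchB}. Finally, each factor is the image of a smooth projective framed moduli space \cite{ER}, whose cohomology is algebraic \cite{KW}. The push-forward along a surjection of smooth projective varieties is surjective in rational cohomology, and the last claim follows.
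\end{proof}

We do not classify the smooth exceptional fivefolds up to isomorphism; one of them appears below.

\section{Classes of examples}\label{s5}

\subsection{Subspace quivers -- point configurations without coprimality}

Let $Q$ have vertices $i_1,\ldots,i_m,j$ and one arrow from each $i_k$ to $j$. Let $\vd=\sum_k{\bf i}_k+r{\bf j}$ with $2\leq r\leq m-2$. A general representation consists of $m$ vectors in general position in $\C^r$. Hence $\vb=\sum_{k\in K}{\bf i}_k+s{\bf j}$ satisfies $\vb\hookrightarrow\vd$ if and only if $|K|\leq s$ or $s=r$. For proper non-zero such $\vb$, we find
$$\{\vd,\vb\}=r|K|-ms<0,\qquad\langle\vd-\vb,\vb\rangle=s(r-m+|K|-s)\neq-1.$$
So $\vd$ is a Schur root with $\Crit(\vd)=\emptyset$.

Let $g=\gcd(m,r)$. If $g=1$, then $\Lambda=\Z\vd$. If $g>1$, the first of these computations also shows that every vector with $|K|=m/g$ and $s=r/g$ is semistable, and so is its complement in $\vd$. Then $\Lambda$ contains $\vd$ and all ${\bf i}_k-{\bf i}_l$, and thus has rank $m$. Theorem \ref{main} gives:

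\begin{corollary}
For all $2\leq r\leq m-2$, the quotient $(\PP^{r-1})^m/\!/{\rm PGL}_r$ for the symmetric linearization is a terminal Gorenstein Fano variety of dimension $(r-1)(m-r-1)$ and index $\gcd(m,r)$. Its Picard rank is $m$ if $\gcd(m,r)=1$, and one otherwise.
\end{corollary}

For $m=6$ and $r=2$, this is the Segre cubic, which is discussed in \cite{FRS} as an example not covered by the main theorem there.

\subsection{Generalized Kronecker quivers}

Let $Q$ have $m\geq3$ arrows from $i$ to $j$, and let $\vd=p{\bf i}+q{\bf j}$ be a Schur root with $\langle\vd,\vd\rangle<0$. The Picard rank $2-{\rm rk}\,\Lambda-|\Crit(\vd)|$ has to be positive, which forces $\Crit(\vd)=\emptyset$ without any computation. We obtain the following (compare \cite{Dre} for the Picard group):

\begin{corollary}
The Kronecker moduli space for $\vd$ is a terminal Gorenstein Fano variety of dimension $mpq-p^2-q^2+1$, Picard rank one and index $m\cdot\gcd(p,q)$.
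\end{corollary}

These triples are tight, since the proof of Proposition \ref{tight} would otherwise reduce them to a quiver with one vertex. For $m=3$ and $p=q=2$, we are in the exceptional case. The moduli space is a smooth fivefold of index six, and we recover its classical identification with $\PP^5$.

\subsection{A coprime example with a critical vector}

Let $Q$ be the quiver $1\rightrightarrows2\to3$ and $\vd=(n,n,1)$ for $n\geq1$. Then $\can=(2n,1-2n,-n)$, and $\vd$ is coprime for this stability. A general representation $(A,B,v)$ is isomorphic to one with $A=1$, with $B$ diagonal with distinct eigenvalues, and with $v=(1,\ldots,1)$. So $\vd$ is a Schur root, the moduli space has dimension $n$, and $\vb=(n-1,n-1,1)$ is critical. It is the only critical vector, again since the Picard rank is positive.

Where $A$ is invertible, $D_\vb$ has the reduced equation $\det(v,vC,\ldots,vC^{n-1})=0$ for $C=BA^{-1}$. Its equation on $R$ thus has degree $n$ in $v$, and degree $\binom n2$ in $B$ and, by symmetry, in $A$. This gives
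$$\eta_\vb=(n-1,2-n,-n),\qquad\can-\eta_\vb=(n+1)\cdot(1,-1,0).$$
As $\eta_\vb$ vanishes on $(2,1,1)$, Theorem \ref{main} yields Picard rank one and index $n+1$, so the moduli space is $\PP^n$. The formulas for the amply stable case would give Picard rank two and index one.

\subsection{Dimension vectors which are not Schur roots}

In Theorem \ref{main}, it is not enough to assume that the moduli space is non-empty. Let $Q$ have vertices $1,2,3,4$ and arrows
$$x_1,x_2,x_3:1\to2,\qquad y:2\to3,\qquad p:2\to4,\qquad q:4\to3,\qquad z:1\to3.$$
For $\vd=(1,1,1,2)$, we have $\can=(4,0,-4,0)$. The invariants of ${\rm GL}_2$ form a polynomial ring in the $x_k$, $y$, $z$ and $y'=qp$. The semi-invariants of weight $N\cdot(1,0,-1,0)$ are the forms of degree $N$ in the $x_ky$, the $x_ky'$ and $z$. Hence $M_\vd^{\can-\sst}(Q)$ is the projective cone over the Segre embedding of $\PP^2\times\PP^1$. Its canonical divisor is not $\mathbb{Q}$-Cartier at the vertex, so it is not Fano.

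\end{document}
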